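\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Bouncing singularities of black brane correlators at non-zero spatial separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the retarded two-point function of a scalar operator of dimension $\Delta$ on the AdS-Schwarzschild black brane in $d+1\geq4$ dimensions. For small times it is shown to be the sum of its multi-stress-tensor expansion.

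We then continue this sum to complex separations and prove that it detects the curvature singularity along a whole closed convex hypersurface, formed by the end points of reflected null geodesics of arbitrary momentum. At each point of this hypersurface with non-zero spatial separation the correlator blows up with exponent $2\Delta-\frac{d-1}{2}$, and we compute the leading coefficient.
\end{abstract}

\tableofcontents

\section{Introduction}

In 2003 L.~Fidkowski, V.~Hubeny, M.~Kleban and S.~Shenker \cite{FHKS} proposed a way to detect the curvature singularity of an AdS black hole from the conformal boundary. A radial null geodesic that is reflected at the singularity returns to the boundary after the complex time
\[
 t_c=\frac{\beta\, e^{i\pi/d}}{2\sin(\pi/d)},
\]
where $\beta$ is the inverse temperature and $d$ the dimension of the boundary. A suitably continued two-point function should be singular at this time. Their argument, like that of G.~Festuccia and H.~Liu \cite{FL}, concerns operators whose dimension $\Delta$ tends to infinity.

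For finite $\Delta$, N.~\v{C}eplak, H.~Liu, A.~Parnachev and S.~Valach \cite{CLPV} computed many terms of the operator product expansion with the algorithm of \cite{FH}. They found evidence that its stress-tensor sector has a singularity of order $2\Delta-d/2$ at $t_c$ when the spatial separation is zero. At fixed spatial momentum such \emph{bouncing singularities} have since been derived by WKB methods \cite{ACCM,JR}, and an argument based on Hadamard's theory is given in \cite{GVV}.

The geodesic picture of \cite{FHKS} is tied to zero transverse momentum. Spacelike geodesics with non-zero momentum and large energy fall into the singularity instead of bouncing, cf.\ \cite[footnote 6]{CLPV2}. This raises the question whether the singularity is still visible when the two operators are separated in space. A first analysis of this case is \cite[Appendix F]{CLPV}. The closest works to ours are \cite{AEJKP}, where singularities of the stress-tensor sector at non-zero separation are attributed to complex null geodesics, and \cite{GJ}. There A.~Grassi and H.~F.~Jia study the expansion in momentum space at a fixed ratio of momentum and frequency, and identify regimes in which trajectories reaching the singularity contribute to its Borel structure. These works use numerical evidence and WKB arguments at a physical level of rigour. Here we prove that the answer is yes, for every direction of separation and every $d\geq3$.

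Throughout we fix $d\geq3$ and $\Delta>d/2$ with $2\Delta\notin\mathbb{Z}$, and we put $\nu=\Delta-d/2$. Units are chosen so that $\beta=4\pi/d$. The retarded function $G_R(t,x)$, with $x\in\R^{d-1}$, is defined in section~\ref{sec:brane}. Our first result identifies it with its operator product expansion.

\begin{theorem}\label{thm:ope}
There is $t_0>0$ such that $G_R=\sum_{n\geq0}\cG_n$ for $0<t<t_0$. Here $\cG_n$ is the contribution of $n$ stress tensors, which is homogeneous of degree $dn-2\Delta$ and given by \eqref{eq:Gn}. The series converges locally uniformly for all small complex $(t,x)$ with $t^2-x\cdot x\neq0$, on any branch of the powers of $t^2-x\cdot x$.
\end{theorem}

For small non-zero $Y=(Y_0,Y')\in\R\times\R^{d-1}$ we may therefore define
\begin{equation}\label{eq:F}
 F(Y):=e^{2\pi i\Delta/d}\,G_R\bigl(e^{i\pi/d}Y_0,\;ie^{i\pi/d}Y'\bigr),
\end{equation}
using the branch $\arg(t^2-x\cdot x)=2\pi/d$. The axis $Y'=0$ is the ray through $t_c$. For $p=(E,k)\in\R\times\R^{d-1}$ put
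\begin{equation}\label{eq:Phi}
 \Phi(p):=\int_0^\infty\frac{\sqrt{E^2+k^2(1+z^d)}}{1+z^d}\,dz,\qquad
 K:=\{Y\in\R^d: p\cdot Y\leq2\Phi(p)\text{ for all }p\}.
\end{equation}
Then $K$ is a convex body whose boundary consists of the points $Y(\omega):=2\nabla\Phi(\omega)$ with $\omega\in S^{d-1}$. We will see that $Y(\omega)$ is the end point of the null geodesic with momentum $\omega$ that is reflected at the singularity. The two poles of $K$ correspond to $\pm t_c$. The following is our main result.

\begin{theorem}\label{thm:main}
The function $F$ extends real-analytically to $\operatorname{int}K\setminus\{0\}$. If $\omega$ makes an angle $\theta\in(0,\pi)$ with the $Y_0$-axis, then as $\lambda\uparrow1$
\[
 F(\lambda Y(\omega))\sim
 \frac{2^{1-2\nu}\,\Gamma(\sigma)}{\Gamma(\nu)\Gamma(\nu+1)}\sqrt{\frac{d}{d-2}}
 \left(\frac{\sin^{2/d}\theta}{2\pi R}\right)^{\frac{d-1}{2}}
 \bigl(2\Phi(\omega)(1-\lambda)\bigr)^{-\sigma},
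\]
where
\[
 \sigma=2\Delta-\frac{d-1}{2},\qquad R=2\int_0^\infty\frac{dz}{\sqrt{1+z^d}}.
\]
In particular, $F$ does not extend analytically across any point of $\partial K$.
\end{theorem}

To our knowledge this is the first proof that the curvature singularity is detected at non-zero spatial separation. For even $d$ the theorem translates directly to the Euclidean stress-tensor sector of \cite{CLPV}, see Corollary~\ref{cor:eucl}.

The proof goes as follows. For a fixed direction of $p$, the radial equation becomes a Schr\"odinger equation with large parameter $|p|$ (section~\ref{sec:brane}). In section~\ref{sec:rec} we use Volterra equations to single out solutions that are recessive at prescribed points of the complex plane. In section~\ref{sec:RH} we take one such solution for each vertex of a convex polygon. Their boundary values solve a Riemann--Hilbert problem with exponentially small jumps, and this continues the Borel transform of the large momentum expansion to twice the polygon. Section~\ref{sec:ope} deduces Theorem~\ref{thm:ope} and writes $F$ as an average of Borel transforms over all directions. In section~\ref{sec:sing} we stretch the polygon up to the curvature singularity and obtain Theorem~\ref{thm:main}. The polygon may be taken very thin, so turning points off the real axis play no role.

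\section{The black brane and its null geodesics}\label{sec:brane}

In this section we define the retarded function and bring the radial equation into normal form. After that we describe the body $K$.

\subsection{The retarded function}

The black brane is the metric
\[
 z^{-2}\bigl(-f\,dt^2+f^{-1}dz^2+dx^2\bigr),\qquad f=1-\mu z^d,
\]
with $\mu=1$. It will be useful to allow other values of $\mu$. The conformal boundary is at $z=0$, the horizon at $z=1$ and the curvature singularity at $z=\infty$. A mode $e^{Et+ik\cdot x}\phi(z)$ solves the Klein--Gordon equation with squared mass $\Delta(\Delta-d)$ if
\begin{equation}\label{eq:radial}
 z^{d-1}f\,\partial_z\bigl(z^{1-d}f\,\partial_z\phi\bigr)=\bigl(E^2+k^2f+\Delta(\Delta-d)z^{-2}f\bigr)\phi .
\end{equation}
As $2\nu\notin\mathbb{Z}$, there are unique solutions $\phi_\pm$ of the form $z^{d/2\pm\nu}$ times a power series with constant term $1$.

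\begin{definition}
Let $\mu=1$ and $\Re E>0$. Define $G(E,k)$ by requiring that $\phi_-+G\phi_+$ is a multiple of the ingoing solution, which behaves like $(1-z)^{E/d}$ at the horizon. The \emph{retarded function} $G_R(t,x)$ is the distribution whose spatial Fourier transform has Laplace transform $G(E,k)$ in $t$, for $\Re E$ large.
\end{definition}

This is the usual prescription \cite{SS}, up to a constant factor. The bounds needed to invert the two transforms for small $t$ are obtained in section~\ref{sec:ope}.

\subsection{The normal form}

Put $P^2=E^2+k^2$ and $\mu'=\mu k^2/P^2$. Then $E^2+k^2f=P^2q^2$ with $q^2=1-\mu'z^d$. From now on we treat $\mu$, $\mu'$ and $P$ as independent parameters. The substitution
\[
 \xi=\int_0^z\frac{q}{f}\,dz,\qquad \Lambda=(z^{1-d}q)^{1/2},\qquad v=\Lambda\phi
\]
turns \eqref{eq:radial} into
\begin{equation}\label{eq:normal}
 v''=(P^2+U)v,\qquad U=\frac{\Lambda''}{\Lambda}+\frac{\Delta(\Delta-d)f}{z^2q^2},
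\end{equation}
where derivatives are taken with respect to $\xi$.

\begin{lemma}\label{lem:U}
The potential has the following properties.
\begin{enumerate}
\item[(a)] Near $\xi=0$ we have $U=(\nu^2-\frac14)\xi^{-2}+W$, with $W$ holomorphic in $(\xi,\mu,\mu')$. For small $(\mu,\mu')$ this holds on $|\xi|\leq2$.
\item[(b)] For $\mu=1$ and $0\leq\mu'\leq\frac12$ the horizon is at $\xi=+\infty$. For each $r>0$, both $U$ and $f$ are integrable on $[r,\infty)$, uniformly in $\mu'$.
\item[(c)] Let $\omega=(\omega_0,\omega')\in S^{d-1}$, $\mu=-1$ and $\mu'=-|\omega'|^2$. Then $\xi$ maps $[0,\infty)$ onto $[0,\Phi(\omega))$, and $W$ is holomorphic in $(\xi,\mu')$ near every compact subinterval.
\item[(d)] In the situation of (c) let $\omega'\neq0$. Then $U$ is holomorphic on a disc around $\Phi=\Phi(\omega)$ slit along $[\Phi,\infty)$, and there
\[
 U=-\frac1{4(\Phi-\xi)^2}+O(1).
\]
The disc and the bound are locally uniform in $\omega$.
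\end{enumerate}
\end{lemma}

\begin{proof}
The quotient $\xi/z$ is a power series in $\mu z^d$ and $\mu'z^d$ with constant term $1$. So $z/\xi$ and $\Lambda\xi^{(d-1)/2}$ are such series in $\mu\xi^d$ and $\mu'\xi^d$. Part (a) follows, because $\frac{d^2-1}{4}+\Delta(\Delta-d)=\nu^2-\frac14$.

For (b), the identity $\partial_\xi=(f/q)\partial_z$ gives $U=O(f)$ away from $z=0$, and $f\,d\xi=q\,dz$. Part (c) holds because $f$ and $q$ are positive and analytic on $[0,\infty)$.

For (d) put $X=\Phi-\xi$. For large $z$,
\[
 X=\frac{2|\omega'|}{d-2}\,z^{1-d/2}\bigl(1+O(z^{-d})\bigr),
\]
where the bracket is holomorphic in $z^{-d}$. Hence $z^{-d}$ and $\Lambda^2/X$ are holomorphic functions of $X^{2d/(d-2)}$, and the second does not vanish at $0$. It follows that both $\Lambda''/\Lambda+\frac14X^{-2}$ and $f/(z^2q^2)$ are $O(|X|^{4/(d-2)})$.
\end{proof}

\subsection{The reflected geodesics}

Substitute $t=e^{i\pi/d}Y_0$ and $x=ie^{i\pi/d}Y'$, and replace $z$ by $e^{i\pi/d}z$. The black brane metric becomes
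\[
 -z^{-2}\bigl(-f^{-1}dz^2+f\,dY_0^2+dY'^2\bigr),\qquad f=1+z^d .
\]
Up to sign this is a real cosmology with time $z$, which reaches the curvature singularity at $z=\infty$. A null geodesic with conserved momentum $p=(E,k)$ satisfies $dY/dz=\nabla_p\bigl(\sqrt{E^2+k^2f}/f\bigr)$. Its displacement on the way from the boundary to the singularity and back is thus $2\nabla\Phi(p)$.

\begin{proposition}\label{prop:K}
Let $\omega\in S^{d-1}$ make an angle $\theta\in(0,\pi)$ with the $Y_0$-axis. The point $Y(\omega)=(Y_0,Y')$ lies on $\partial K$ and satisfies
\begin{equation}\label{eq:profile}
 |Y'|=R\sin^{1-2/d}\theta,\qquad Y_0=\Bigl(1-\frac2d\Bigr)R\int_\theta^{\pi/2}\sin^{1-2/d}\varphi\,d\varphi .
\end{equation}
The function $2\Phi(\tilde\omega)-\tilde\omega\cdot Y(\omega)$ on $S^{d-1}$ is positive except at $\tilde\omega=\omega$. There it has a non-degenerate zero, and its Hessian $H$ satisfies
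\begin{equation}\label{eq:det}
 \det H=\Bigl(1-\frac2d\Bigr)\bigl(R\sin^{-2/d}\theta\bigr)^{d-1}.
\end{equation}
\end{proposition}

\begin{proof}
The function $\Phi$ is an integral of Euclidean norms, so it is a strictly convex norm. Differentiating under the integral and rescaling $z$, we get
\[
 \frac{\partial\Phi}{\partial|k|}=|k|\int_0^\infty\frac{dz}{\sqrt{P^2+k^2z^d}}=\frac R2\Bigl(\frac{|k|}{P}\Bigr)^{1-2/d}.
\]
Thus $\Phi$ is $C^1$ away from $0$ and smooth for $k\neq0$. Since $2\Phi$ is the support function of $K$, the boundary $\partial K$ is the image of $2\nabla\Phi$. Positivity follows from strict convexity.

The last display gives $|Y'|$. Homogeneity of $\Phi$ implies $\omega\cdot dY(\omega)=0$, that is, $\cos\theta\,dY_0+\sin\theta\,d|Y'|=0$. Together with $Y_0=0$ at $\theta=\pi/2$ this proves \eqref{eq:profile}.

Finally, $H$ is the derivative of the map $\omega\mapsto Y(\omega)$. By \eqref{eq:profile} its eigenvalue along the meridian is $(1-\frac2d)R\sin^{-2/d}\theta$, and its other $d-2$ eigenvalues are $R\sin^{-2/d}\theta$.
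\end{proof}

\begin{remark}
At $\theta=0$ we have $Y_0=2\int_0^\infty dz/(1+z^d)=|t_c|$. Near this pole $|t_c|-Y_0$ is asymptotic to a multiple of $|Y'|^{(1-p_t)/(1-p_x)}$, where $p_t=-1+\frac2d$ and $p_x=\frac2d$ are the Kasner exponents of the singularity. For $d=4$ the profile \eqref{eq:profile} is that of the Mylar balloon \cite{Pa}.
\end{remark}

\section{Recessive solutions}\label{sec:rec}

In this section and the next we consider a general equation
\[
 v''=(P^2+U)v,\qquad U=(\nu^2-\tfrac14)\xi^{-2}+W(\xi),
\]
where $W$ is holomorphic near $0$ and $P$ is large and complex. All estimates are uniform when $W$ varies in a bounded family of holomorphic functions. We write
\[
 v=(a+b)e^{-P\xi},\qquad v'=P(b-a)e^{-P\xi}.
\]
In these variables the Wronskian of two solutions is
\begin{equation}\label{eq:Wr}
 \Wr(v,\tilde v):=v\tilde v'-v'\tilde v=2P(a\tilde b-\tilde ab)e^{-2P\xi}.
\end{equation}

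\subsection{Transport along segments}

The basic estimate goes back to N.~Levinson \cite{Le}. For Volterra equations on a half-line and their dependence on parameters see also \cite[Section 5]{Ho}.

\begin{lemma}\label{lem:transport}
Let $\xi$ run along a segment, starting at $\xi_0$, on which $\Re(P\xi)$ does not increase. Put $\delta=|P|^{-1}\int|U|\,|d\xi|$. If $a_0,b_0$ are the initial values, then
\[
 |a-a_0|+|b-b_0e^{2P(\xi-\xi_0)}|\leq(e^\delta-1)(|a_0|+|b_0|).
\]
On a half-line coming from infinity with $\delta<\infty$, there is a unique solution with $(a,b)\to(1,0)$ at infinity. It satisfies $|a-1|+|b|\leq e^\delta-1$ and depends holomorphically on parameters.
\end{lemma}

\begin{proof}
The differential equation is equivalent to the Volterra system
\[
 a=a_0-\frac1{2P}\int_{\xi_0}^\xi U(a+b)\,d\eta,\qquad
 b=b_0e^{2P(\xi-\xi_0)}+\frac1{2P}\int_{\xi_0}^\xi e^{2P(\xi-\eta)}U(a+b)\,d\eta .
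\]
The exponentials have modulus at most $1$. So the $j$-th term of the Neumann series is bounded by $(|a_0|+|b_0|)\delta^j/j!$. The same bound holds for $\xi_0=\infty$ and $(a_0,b_0)=(1,0)$. Uniqueness follows by applying the first estimate to the difference of two solutions and letting $\xi_0$ tend to infinity.
\end{proof}

\begin{definition}
Let $\xi_1\neq0$, and let $P\to\infty$ subject to $\Re(P\xi_1)\geq0$. A family of solutions $\psi$ is \emph{recessive at $\xi_1$} if $(a,b)=(1,0)+O(|P|^{-1})$ at $\xi_1$.
\end{definition}

By Lemma~\ref{lem:transport}, a recessive family stays recessive along any segment on which $U$ is bounded and $\Re(P\xi)$ is non-negative and does not increase.

\subsection{Boundary coefficients}

In the half-plane $\Re(P\xi)\geq0$ let $\chi_\pm$ be the solution given by $(P\xi)^{1/2\pm\nu}$ times a power series with constant term $1$. We use principal powers. Then $\Wr(\chi_-,\chi_+)=2\nu P$.

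Let $\psi$ be recessive at $\xi_1$, and let $W$ be holomorphic near the segment $[0,\xi_1]$. We continue $\psi$ along this segment and write
\[
 \psi=c_-\chi_-+c_+\chi_+,\qquad g[\psi]:=c_+/c_- .
\]

\begin{lemma}\label{lem:g}
For large $|P|$ we have $c_-\neq0$, and $g[\psi]\to\gamma_0:=4^{-\nu}\Gamma(-\nu)/\Gamma(\nu)$. For two such families, possibly recessive at different points,
\begin{equation}\label{eq:diff}
 g[\psi]-g[\tilde\psi]=\left(\frac{4^{-\nu}\pi}{\Gamma(\nu)\Gamma(\nu+1)}+o(1)\right)\frac{\Wr(\tilde\psi,\psi)}{P}.
\end{equation}
If both are recessive at $\xi_1$, then $g[\psi]-g[\tilde\psi]=O(e^{-2\Re(P\xi_1)})$.
\end{lemma}

\begin{proof}
Put $y=P\xi$. On the part of the segment where $|y|\geq1$, Lemma~\ref{lem:transport} gives $(a,b)=(1,0)+O(|y|^{-1})$, uniformly in $P$.

As $P\to\infty$, the equation in the variable $y$ converges locally uniformly to
\[
 v_{yy}=\bigl(1+(\nu^2-\tfrac14)y^{-2}\bigr)v,
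\]
and $\chi_\pm$ converge to its Frobenius solutions. Every sequence $P\to\infty$ has a subsequence along which $\arg(P\xi_1)$ and $\psi$ converge. The limit satisfies $(a,b)\to(1,0)$ at infinity, so it is $\sqrt{2y/\pi}\,K_\nu(y)$. Hence
\[
 c_\mp\to\sqrt{2/\pi}\;2^{\pm\nu-1}\Gamma(\pm\nu).
\]
This proves the first claim. Formula \eqref{eq:diff} now follows from the identity
\[
 g[\psi]-g[\tilde\psi]=\frac{\Wr(\tilde\psi,\psi)}{2\nu P\,c_-\tilde c_-},
\]
and the last claim follows from \eqref{eq:Wr}.
\end{proof}

\section{A Riemann--Hilbert problem for convex polygons}\label{sec:RH}

We now combine several recessive solutions into one piecewise holomorphic function of $P$ and recover its asymptotic series from its jumps. This is the Cauchy--Heine argument behind the Ramis--Sibuya theorem, see \cite{Ba}. We carry it out because we need the exact exponential rates.

\subsection{The jumps}

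Let $\Omega$ be a closed convex polygon with $0$ in its interior, and suppose that $W$ is holomorphic near $\Omega$. Put $h(P)=\max_{\xi\in\Omega}\Re(P\xi)$. For a vertex $\xi_j$ let $S_j$ be the sector of those $P$ for which the maximum is attained at $\xi_j$, and let $\psi_j$ be the solution with $(a,b)=(1,0)$ at $\xi_j$. For $|P|\geq P_0$, with $P_0$ large, we define
\[
 g(P):=g[\psi_j]\qquad\text{on }S_j .
\]
This function is holomorphic on each sector and tends to $\gamma_0$ at infinity.

Let $\Sigma$ be the contour that consists of the circle $|P|=P_0$, oriented counterclockwise, and the rays between the sectors, oriented outwards. On the circle put $J=g$. On a ray let $J$ be the value of $g$ on the right minus its value on the left.

On the common ray of two sectors, $\Re(P\xi)$ is constant and equal to $h(P)$ along the edge joining the two vertices. So both solutions are recessive at either vertex, and Lemma~\ref{lem:g} gives
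\begin{equation}\label{eq:jump}
 J(P)=O(e^{-2h(P)}).
\end{equation}
Cauchy's formula, applied in each sector and summed, yields
\begin{equation}\label{eq:cauchy}
 g(P)=\gamma_0+\frac1{2\pi i}\int_\Sigma\frac{J(P')}{P-P'}\,dP' .
\end{equation}
Accordingly we define
\begin{equation}\label{eq:gamma}
 \gamma_m:=\frac1{2\pi i}\int_\Sigma J(P)P^{m-1}\,dP\qquad(m\geq1).
\end{equation}

\begin{proposition}\label{prop:gevrey}
The numbers $\gamma_m$ depend only on the germ of $W$ at $0$, and they are holomorphic in parameters. Suppose that $W$ is holomorphic near the disc $|\xi|\leq2r$. Then $|\gamma_m|\leq C\,m!\,r^{-m}$. If $\psi$ is recessive at $\xi=r$ for $\Re P\geq0$, then for large $|P|$ and all $N\geq1$
\begin{equation}\label{eq:gevrey}
 \Bigl|g[\psi]-\sum_{m<N}\gamma_mP^{-m}\Bigr|\leq C\Bigl(N!\,(r|P|)^{-N}+e^{-2r\Re P}\Bigr),
\end{equation}
with $C$ independent of $N$ and $P$.
\end{proposition}

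\begin{proof}
Suppose that $\Omega$ contains the disc $|\xi|\leq r$, so that $h(P)\geq r|P|$. By \eqref{eq:jump},
\[
 \int_\Sigma|J||P|^{N-1}|dP|\leq C\,N!\,r^{-N}.
\]
This bounds $\gamma_N$. Expanding the kernel in \eqref{eq:cauchy} as a finite geometric series, we also obtain
\begin{equation}\label{eq:rem}
 \Bigl|g(P)-\sum_{m<N}\gamma_mP^{-m}\Bigr|\leq C\,N!\,(r|P|)^{-N}
\end{equation}
for $|P|\geq2P_0$ outside fixed angular neighbourhoods of the rays.

Given two polygons, let $P\to\infty$ in a direction that is a ray for neither. The two relevant solutions are both recessive at $\varepsilon\overline P/|P|$ for small $\varepsilon>0$. So the two functions $g$ differ by an exponentially small amount and have the same coefficients. Holomorphy in parameters is clear from \eqref{eq:gamma}.

For \eqref{eq:gevrey} we use two squares with centre $0$ and inradius $r$ that differ by a rotation through $\pi/4$. Every $P$ has angular distance at least $\pi/8$ from the rays of one of them. For $\Re P\geq0$ the corresponding vertex satisfies $|\arg\xi_j|\leq3\pi/4$ and $\Re(P\xi_j)\geq r\Re P$. So the segment from $\xi_j$ to $r$ stays away from $0$, and $\psi_j$ is recessive at $r$. Now combine \eqref{eq:rem} with Lemma~\ref{lem:g}.
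\end{proof}

\subsection{The Borel transform}

Fix an integer $n_0$ with $(\frac d2-1)n_0>\Delta$ and put $m_0=dn_0$, so that $m_0>2\Delta$. Define
\[
 \cB(u):=\sum_{m\geq m_0}\frac{\gamma_m\,u^m}{\Gamma(m+1-2\Delta)},\qquad
 \cE(y):=\sum_{m\geq m_0}\frac{y^m}{\Gamma(m+1-2\Delta)} .
\]
By the beta integral,
\[
 \cE(y)=\frac{y^{m_0}}{\Gamma(m_0-2\Delta)}\int_0^1e^{ys}(1-s)^{m_0-2\Delta-1}ds .
\]
This shows that
\begin{equation}\label{eq:E}
 |\cE(y)|\leq C|y|^{m_0}e^{\max(\Re y,0)},\qquad \cE(y)\sim y^{2\Delta}e^y\quad(y\to+\infty).
\end{equation}

\begin{proposition}\label{prop:borel}
The function $\cB$ extends holomorphically to the interior of $2\Omega$, jointly with any parameters, and there
\begin{equation}\label{eq:borel}
 \cB(u)=\frac1{2\pi i}\int_\Sigma J(P)\,\cE(uP)\,\frac{dP}{P}.
\end{equation}
\end{proposition}

\begin{proof}
For small $u$ this follows by summing \eqref{eq:gamma}. If $u$ lies in a compact subset of the interior of $2\Omega$, then $\max(\Re(uP),0)\leq2h(P)-c|P|$ for some $c>0$. So the integral converges uniformly by \eqref{eq:jump} and \eqref{eq:E}.
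\end{proof}

\section{The operator product expansion}\label{sec:ope}

We return to the black brane. We first determine the structure of the large momentum expansion and transform it to position space. Then we compare it with $G_R$.

\subsection{The terms of the expansion}

Let $\gamma_m(\mu,\mu')$ be the coefficients of section~\ref{sec:RH} for equation \eqref{eq:normal}.

\begin{lemma}\label{lem:poly}
We have $\gamma_m=0$ unless $d$ divides $m$, and
\[
 \gamma_{dn}(\mu,\mu')=\sum_{j=0}^n\gamma_{n,j}\,\mu^{n-j}\mu'^j,\qquad|\gamma_{n,j}|\leq C^{n+1}(dn)!\,.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:U}(a) and Proposition~\ref{prop:gevrey}, $\gamma_m$ is holomorphic and bounded by $Cm!$ on a fixed polydisc. For $s>0$ the substitution
\[
 (\xi,P,\mu,\mu')\mapsto(\xi/s,\,sP,\,s^d\mu,\,s^d\mu')
\]
preserves the equation and $g[\psi]$. Hence $\gamma_m(s^d\mu,s^d\mu')=s^m\gamma_m(\mu,\mu')$. The claim follows from the Taylor expansion of $\gamma_m$ and Cauchy's estimates.
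\end{proof}

Let $\mu=1$. By Lemma~\ref{lem:U}(b) and Lemma~\ref{lem:transport}, the ingoing solution $\psi$ is recessive at any $r>0$. Comparing $\chi_\pm$ with $\phi_\pm$ gives $G=P^{2\nu}g[\psi]$. So \eqref{eq:gevrey} yields the asymptotic expansion
\begin{equation}\label{eq:gn}
 G(E,k)\sim\sum_{n\geq0}g_n(E,k),\qquad g_n(E,k)=\sum_{j=0}^n\gamma_{n,j}\,k^{2j}P^{2\nu-dn-2j},
\end{equation}
uniformly for real $E\to+\infty$ and $|k|\leq E$. The term $g_n$ has order $n$ in the mass parameter. It is the contribution of $n$ stress tensors in momentum space.

Put $Q=t^2-x\cdot x$. We recall from \cite{Ri} that $P^{-\kappa}$ is the Fourier--Laplace transform of the Riesz distribution $\cR_\kappa$. This distribution is supported in the forward light cone and defined, by continuation in $\kappa$, as
\[
 \cR_\kappa=\frac{Q_+^{(\kappa-d)/2}}{\pi^{d/2-1}\,2^{\kappa-1}\,\Gamma(\frac\kappa2)\,\Gamma(\frac{\kappa+2-d}2)} .
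\]
Thus $g_n$ is the transform of
\begin{equation}\label{eq:Gn}
 \cG_n:=\sum_{j=0}^n\gamma_{n,j}\,(-\nabla_x^2)^j\,\cR_{dn-2\nu+2j}.
\end{equation}
Inside the cone $\cG_n$ is $Q^{dn/2-\Delta}$ times a polynomial in $x\cdot x/Q$. We use this formula to continue it to complex $(t,x)$.

\begin{lemma}\label{lem:bound}
With $\varrho^2=|t|^2+|x|^2$ we have
\[
 |\cG_n(t,x)|\leq C|Q|^{-\Delta}\bigl(C\varrho^2|Q|^{d/2-1}\bigr)^n .
\]
For $n\geq n_0$ the distribution $\cG_n$ is a continuous function on $\R^d$.
\end{lemma}

\begin{proof}
The $j$-th term of \eqref{eq:Gn} involves $(\nabla_x^2)^jQ^N$ with $N=\frac{dn}2-\Delta+j$. Note that $|Q|\leq\varrho^2$. On a polydisc of radius $c|Q|/\varrho$ around $x$, with $c$ small, $Q$ changes by at most $|Q|/2$. So Cauchy's estimates give
\[
 |(\nabla_x^2)^jQ^N|\leq C^{n+1}(2j)!\,\varrho^{2j}|Q|^{dn/2-\Delta-j}.
\]
By Stirling's formula the constant in $\cR_{dn-2\nu+2j}$ is at most $C^{n+1}/(dn+2j)!$. The bound now follows from Lemma~\ref{lem:poly}, the inequality $(dn)!(2j)!\leq(dn+2j)!$ and $j\leq n$.

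For $n\geq n_0$ we have $N>2j$, so $Q_+^N$ has $2j$ continuous derivatives.
\end{proof}

\subsection{Comparison with the retarded function}

\begin{proof}[Proof of Theorem~\ref{thm:ope}]
The statement on convergence follows from Lemma~\ref{lem:bound}. It remains to identify the sum.

Fix a real $k$. We can also write \eqref{eq:radial} in normal form with large parameter $E$, by using the substitution for $\mu'=0$ and adding $k^2f$ to the potential. The new function $W$ is holomorphic near a disc $|\xi|\leq2r$ that does not depend on $k$. By Lemma~\ref{lem:U}(b) the ingoing solution is recessive at $r$. Hence $G(E,k)$ is holomorphic on a right half-plane, and $E^{-2\nu}G$ satisfies \eqref{eq:gevrey} there with some coefficients $\beta_m(k)$. By \eqref{eq:gn}, the series $\sum_m\beta_m(k)E^{2\nu-m}$ is obtained by expanding $\sum_ng_n(E,k)$ in powers of $1/E$.

Choose an integer $M>2\nu+1$. The $M$-fold primitive of $G_R(t,k)$ in $t$ is
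\[
 \frac1{2\pi i}\int e^{Et}E^{-M}G(E,k)\,dE,
\]
taken over any vertical line far enough to the right. Subtract the first $N$ terms of the expansion and move the line to $\Re E=N/t$. By \eqref{eq:gevrey} the remainder is at most
\[
 Ce^N\Bigl(N!\,\bigl(t/(rN)\bigr)^N+e^{-2rN/t}\Bigr),
\]
which tends to $0$ locally uniformly for $0<t<r$. On this interval we therefore have
\begin{equation}\label{eq:GRk}
 G_R(t,k)=\sum_{m\geq0}\beta_m(k)\frac{t^{m-2\nu-1}}{\Gamma(m-2\nu)} .
\end{equation}

On the other hand, homogeneity shows that the spatial Fourier transform of $\cG_n$ is
\[
 t^{dn-2\nu-1}\int\cG_n(1,y)e^{-itk\cdot y}dy .
\]
Here $\cG_n(1,\cdot)$ is supported in the unit ball, and for $n\geq n_0$ it is bounded by $C^{n+1}$. So the sum of these transforms is $t^{-2\nu-1}$ times a function that is holomorphic on a disc independent of $k$. Its Taylor series is obtained by expanding each $g_n$ in powers of $1/E$ and inverting the Laplace transform term by term. Thus it agrees with \eqref{eq:GRk}.
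\end{proof}

\subsection{An average over directions}

Put $\alpha_n=dn-2\Delta$, which is not an integer. The function $g_n$ on $\R^d\setminus\{0\}$ is homogeneous of degree $-\alpha_n-d$, so it has a unique homogeneous extension to $\R^d$. Let $\check g_n$ be the Euclidean inverse Fourier transform of this extension. The series $G_T=\sum_n\check g_n$ is the Euclidean stress-tensor sector, up to normalization.

\begin{lemma}\label{lem:radon}
For real $Y\neq0$ we have $\cG_n(Y_0,iY')=-2\sin(\pi\alpha_n/2)\,\check g_n(Y)$. For $n\geq n_0$,
\[
 \cG_n(Y_0,iY')=\frac{\pi}{(2\pi)^d\,\Gamma(\alpha_n+1)}\int_{S^{d-1}}g_n(\omega)\,|\omega\cdot Y|^{\alpha_n}\,d\omega .
\]
\end{lemma}

\begin{proof}
The Euclidean inverse Fourier transform of $P^{-\kappa}$ is
\[
 \frac{\Gamma(\frac{d-\kappa}2)}{\pi^{d/2}2^{\kappa}\Gamma(\frac\kappa2)}\,|Y|^{\kappa-d},
\]
see \cite{GS}. By the reflection formula, $\cR_\kappa(Y_0,iY')$ is $2\sin(\pi(d-\kappa)/2)$ times this function. For $\kappa=dn-2\nu+2j$ the factor is $-2(-1)^j\sin(\pi\alpha_n/2)$. The sign $(-1)^j$ cancels against the one from $\nabla_x^2=-\nabla_{Y'}^2$. This proves the first claim.

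Since $g_n$ is even, integration in polar coordinates gives
\[
 \check g_n(Y)=(2\pi)^{-d}\,\Gamma(-\alpha_n)\cos(\pi\alpha_n/2)\int_{S^{d-1}}g_n(\omega)|\omega\cdot Y|^{\alpha_n}d\omega .
\]
The second claim follows by another use of the reflection formula.
\end{proof}

By \eqref{eq:F} and homogeneity,
\begin{equation}\label{eq:Fseries}
 F(Y)=\sum_{n\geq0}(-1)^n\cG_n(Y_0,iY') .
\end{equation}
Moreover $(-1)^ng_n(\omega)=\gamma_{dn}(-1,-|\omega'|^2)$. So the rotation in \eqref{eq:F} amounts to passing to $\mu=-1$.

Let $\cB(u;\omega)$ be the Borel transform for $\mu=-1$ and $\mu'=-|\omega'|^2$. Summing Lemma~\ref{lem:radon} over $n\geq n_0$, we obtain for small $Y\neq0$
\begin{equation}\label{eq:average}
 F(Y)=F_0(Y)+\frac{\pi}{(2\pi)^d}\int_{S^{d-1}}|\omega\cdot Y|^{-2\Delta}\,\cB(|\omega\cdot Y|;\omega)\,d\omega .
\end{equation}
Here $F_0$ is the sum of the terms with $n<n_0$, which is real-analytic on $\R^d\setminus\{0\}$.

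\section{The singular hypersurface}\label{sec:sing}

In this last section we prove Theorem~\ref{thm:main}. We continue \eqref{eq:average} to the interior of $K$, compute the jump produced by the curvature singularity, and integrate it over the sphere. Throughout, $\mu=-1$ and $\mu'=-|\omega'|^2$.

\subsection{Continuation to the interior}

\begin{proposition}\label{prop:cont}
The function $u^{-m_0}\cB(u;\omega)$ extends real-analytically to the set $0\leq u<2\Phi(\omega)$, $\omega\in S^{d-1}$. Formula \eqref{eq:average} defines a real-analytic function on $\operatorname{int}K\setminus\{0\}$.
\end{proposition}

\begin{proof}
Fix $\omega$ and $u_1<2\Phi(\omega)$. By Lemma~\ref{lem:U}(c) there is a thin rectangle $\Omega$ with $[0,u_1/2]$ in its interior such that $W$ is holomorphic near $\Omega$ for all complex $\mu'$ close to $-|\omega'|^2$. Proposition~\ref{prop:borel} extends $\cB$ holomorphically in $(u,\mu')$ to a neighbourhood of $[0,u_1]\times\{-|\omega'|^2\}$. These extensions agree on overlaps, because they agree for small $u$.

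If $Y\in\operatorname{int}K$, then $|\omega\cdot Y|<2\Phi(\omega)$ for all $\omega$, so \eqref{eq:average} makes sense. Near a given $Y\neq0$ choose rotations $O(Y)$ that depend analytically on $Y$ and send $(1,0)$ to $Y/|Y|$. After the substitution $\omega\mapsto O(Y)\omega$ the integral becomes
\[
 |Y|^{-2\Delta}\int_{S^{d-1}}|\omega_0|^{-2\Delta}\,\cB\bigl(|Y||\omega_0|;O(Y)\omega\bigr)\,d\omega .
\]
By compactness of the sphere, the integrand extends holomorphically to a complex neighbourhood of $Y$ that does not depend on $\omega$. It is bounded there, since $m_0>2\Delta$. So the integral is analytic.
\end{proof}

\subsection{Reflection at the curvature singularity}

The local model at the singularity is Bessel's equation of order zero. Its reflection coefficient also appears at zero momentum, see \cite{MN,ACCM}. We put
\[
 \rho_0:=\frac{2^{1-2\nu}}{\Gamma(\nu)\Gamma(\nu+1)} .
\]

\begin{proposition}\label{prop:reflect}
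Let $\omega^*\in S^{d-1}$ be different from the poles $(\pm1,0)$. Uniformly for $\omega$ in a neighbourhood of $\omega^*$, as $u\uparrow2\Phi(\omega)$,
\[
 u^{-2\Delta}\cB(u;\omega)\sim\rho_0\,\Gamma(2\Delta)\,\bigl(2\Phi(\omega)-u\bigr)^{-2\Delta}.
\]
\end{proposition}

\begin{proof}
Write $\Phi=\Phi(\omega)$ and $\Phi^*=\Phi(\omega^*)$. For small $\varepsilon>0$ let $\Omega$ be the triangle with vertices
\[
 -\varepsilon\qquad\text{and}\qquad\xi_\pm=\Phi^*+\varepsilon\pm i\varepsilon .
\]
Take $\omega$ so close to $\omega^*$ that $|\Phi-\Phi^*|<\varepsilon/2$. By Lemma~\ref{lem:U}(c) and (d), $W$ is holomorphic on $\Omega$ minus the slit $[\Phi,\Phi^*+\varepsilon]$.

The slit stays away from the two closed triangles spanned by $0$ and a long edge of $\Omega$. So the function $g$ of section~\ref{sec:RH} is still defined, and \eqref{eq:jump} holds on the two rays that belong to the long edges. On these rays $\Re P<0$.

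The third ray is the positive axis. On its right we have $\Im P<0$, where $\Re(P\xi)$ is maximal at $\xi_+$. So on this ray
\[
 J=g[\psi_+]-g[\psi_-],
\]
where $\psi_\pm$ are the solutions attached to $\xi_\pm$.

To compute this jump let $P>0$ and $y=P(\Phi-\xi)$. Along the segment from $\xi_\pm$ to $\Phi$ the quantity $\Re(P\xi)$ decreases. By Lemma~\ref{lem:transport} and Lemma~\ref{lem:U}(d), the solution $\psi_\pm$ satisfies $(a,b)=(1,0)+O(|y|^{-1})$ on the part of this segment where $|y|\geq1$.

As $P\to\infty$, the equation converges locally uniformly on $|\arg y|<\pi$ to $v_{yy}=(1-\frac14y^{-2})v$. As in Lemma~\ref{lem:g}, it follows that $e^{P\Phi}\psi_\pm$ converges to the solution that is asymptotic to $e^y$ in the quadrant $\Re y<0$, $\pm\Im y<0$. This solution is $\sqrt{2\tilde y/\pi}\,K_0(\tilde y)$ with $\tilde y=e^{\pm i\pi}y$. Since $K_0(e^{\pm i\pi}y)=K_0(y)\mp i\pi I_0(y)$, we get
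\[
 e^{P\Phi}\psi_\pm\longrightarrow\sqrt{2y/\pi}\,\bigl(\pi I_0(y)\pm iK_0(y)\bigr).
\]
Using $I_0K_0'-I_0'K_0=-1/y$ and $\partial_\xi=-P\partial_y$, we obtain
\[
 \Wr(\psi_-,\psi_+)=4iPe^{-2P\Phi}(1+o(1)).
\]
Now \eqref{eq:diff} gives
\begin{equation}\label{eq:J}
 \frac{J(P)}{2\pi i}=\rho_0\,e^{-2P\Phi}(1+o(1))\qquad(P\to+\infty),
\end{equation}
uniformly in $\omega$.

All three jumps are thus exponentially small, so \eqref{eq:cauchy} and \eqref{eq:gamma} hold for this triangle. The coefficients are the same as before, by the comparison in the proof of Proposition~\ref{prop:gevrey} with $P\to-\infty$. Hence \eqref{eq:borel} holds for small $u>0$, and by analyticity for $0<u<2\Phi$.

By \eqref{eq:E}, the circle and the two rays in $\Re P<0$ contribute a bounded function of $u$. By \eqref{eq:E} and \eqref{eq:J}, the positive axis contributes
\[
 u^{2\Delta}\rho_0\int_{P_0}^\infty P^{2\Delta-1}e^{-(2\Phi-u)P}(1+o(1))\,dP,
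\]
where $o(1)$ refers to $P\to\infty$ and is uniform for $u$ near $2\Phi$. This gives the claim.
\end{proof}

\subsection{The leading singularity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The continuation is Proposition~\ref{prop:cont}. Let $\omega^*$ have angle $\theta\in(0,\pi)$, put $Y^*=Y(\omega^*)$, and insert $Y=\lambda Y^*$ into \eqref{eq:average}.

By Proposition~\ref{prop:K} we have $|\omega\cdot Y^*|<2\Phi(\omega)$ unless $\omega=\pm\omega^*$. So by Proposition~\ref{prop:cont} the complement of any neighbourhood of $\pm\omega^*$ contributes a bounded amount as $\lambda\uparrow1$. The term $F_0$ is bounded as well. The neighbourhoods of $\omega^*$ and $-\omega^*$ contribute equally.

Put $\delta=2\Phi(\omega^*)(1-\lambda)$, and let $\eta\in\R^{d-1}$ be normal coordinates on the sphere at $\omega^*$. Then
\[
 2\Phi(\omega)-\lambda\,\omega\cdot Y^*=\bigl(\delta+\tfrac12\eta\cdot H\eta\bigr)\bigl(1+O(|\eta|)\bigr).
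\]
Since $\sigma>0$,
\[
 \Gamma(2\Delta)\int_{\R^{d-1}}\bigl(\delta+\tfrac12\eta\cdot H\eta\bigr)^{-2\Delta}d\eta
 =\frac{(2\pi)^{(d-1)/2}}{\sqrt{\det H}}\,\Gamma(\sigma)\,\delta^{-\sigma},
\]
and the part of this integral outside any neighbourhood of $0$ stays bounded as $\delta\to0$. We apply Proposition~\ref{prop:reflect}, first letting $\lambda\uparrow1$ and then shrinking the neighbourhood of $\omega^*$. This gives
\[
 F(\lambda Y^*)\sim\frac{2\pi}{(2\pi)^d}\,\rho_0\,\frac{(2\pi)^{(d-1)/2}}{\sqrt{\det H}}\,\Gamma(\sigma)\,\delta^{-\sigma}.
\]
Inserting \eqref{eq:det} yields the stated formula.

The coefficient is positive, so $F$ is unbounded near every point of $\partial K$ other than the poles. The poles are limits of such points, so $F$ is unbounded near them too.
\end{proof}

\begin{corollary}\label{cor:eucl}
Let $d$ be even and $(i\zeta)^d=-1$. For small real $Y\neq0$ the Euclidean stress-tensor sector satisfies
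\[
 G_T(\zeta Y)=\frac{\zeta^{-2\Delta}}{2\sin\pi\Delta}\,F(Y).
\]
Thus, for every real direction with non-zero spatial component, $G_T$ continues along the ray through $\zeta$ up to $\zeta\,\partial K$, where it has a singularity of order $2\Delta-\frac{d-1}2$.
\end{corollary}

\begin{proof}
For even $d$, Lemma~\ref{lem:radon} gives $\check g_n(Y)=(-1)^{dn/2}\cG_n(Y_0,iY')/(2\sin\pi\Delta)$. Now use homogeneity, \eqref{eq:Fseries} and Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
We close with what is not proved here.
\begin{enumerate}
\item Theorem~\ref{thm:main} shows that the operator product expansion diverges in every real direction beyond $\partial K$. We do not claim that it converges on all of $\operatorname{int}K$, since other complex null geodesics may produce closer singularities at other phases.
\item We do not determine the order of the singularity at the two poles, which is the case studied in \cite{CLPV}. The coefficient in Theorem~\ref{thm:main} tends to zero there, which is consistent with the smaller order $2\Delta-d/2$ found in that paper.
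\item The resonant values $2\Delta\in\mathbb{Z}$, for which logarithms can occur, are not treated.
\end{enumerate}
\end{remark}

\end{document}
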